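\documentclass[twocolumn,amsmath,amssymb,aps,prl]{revtex4-1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Quantum Forces from Dark Matter of Any Spin and Form Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dark Matter (DM) that scatters on nucleons also mediates a force between them. Limits on the scattering cross section from this force have so far assumed a single contact operator. We show that a Yukawa exclusion curve $g(\mu)$ bounds the cross section for DM of any spin and any form factor with normal thresholds. At lowest order in the portal, the scalar channel obeys $\sigma\le\hat g^2/(d\,m^2)$, where $m$ is the DM mass, $d$ its number of states and $\hat g$ an explicit geometric mean of the curve. The constant is optimal, and vector couplings and light mediators enter through known factors. Antiprotonic atoms give limits free of cancellations between channels. For contact fermionic DM, antiprotonic lead strengthens the published quantum-force limits on the cross section about 400-fold. For a repulsive scalar coupling, a factor above 200 survives to all orders in the coupling to the nucleus.
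\end{abstract}

\maketitle

\section{Introduction}

The gravitational evidence for Dark Matter says little about the particle behind it. A particle lighter than a GeV leaves almost no nuclear recoil, which makes laboratory probes that do not rely on the halo valuable. Fichet proposed one such probe \cite{Fichet}: pairs of virtual dark particles mediate a Casimir-Polder force between nucleons, and molecular spectroscopy and neutron scattering constrain this force. For ten contact operators with spin up to one, he found limits on the operator scale $\Lambda$ of typically $10$--$100$\,MeV and mapped them onto the direct detection plane. The analysis has since been extended to other experiments \cite{BFP}, recast in terms of spectral densities \cite{BM}, and applied to neutron-electron scattering \cite{Kurm}. Screening at strong coupling has been studied for dark scalars \cite{BF,Strong}.

The step from the force to the cross section has remained model dependent. Direct detection measures a DM form factor at $t\simeq0$, while the force depends on it at $t\ge4m^2$. The two regions have been connected by assuming a contact interaction, which is a strong assumption when $\Lambda$ is a few tens of MeV. In addition, scalar and vector couplings give forces of opposite sign, which can cancel.

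In this Letter we connect the two regions using analyticity and positivity, and we remove the cancellation by using antiprotons. The outcome is an optimal inequality that turns a fifth-force search into a direct detection limit. The extremal method goes back to Szeg\H o \cite{Duren}. It was brought to form factors in Refs.~\cite{Meiman}, and it is standard in flavour physics \cite{BGL} and related to the form factor bootstrap \cite{KKP}. To our knowledge it has not been applied to quantum forces. Proofs are given in the Supplemental Material.

\section{Casimir-Polder forces from a general dark sector}

As in Ref.~\cite{Fichet}, we consider unpolarized nonrelativistic nucleons and equal couplings to protons and neutrons. The portal is
\be
{\cal L}=\bar NN\,{\cal O}+\bar N\gamma^\mu N\,J_\mu ,
\label{portal}
\ee
where ${\cal O}$ and $J_\mu$ are arbitrary Hermitian local operators of the dark sector. This covers the ten operators of Ref.~\cite{Fichet}, their sums, and explicit mediators. The dark sector may be strongly coupled. The portal is treated at lowest order, as in Refs.~\cite{Fichet,BFP,BM}, until we turn to rescattering.

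The K\"all\'en-Lehmann representation gives the potential \cite{BM}
\be
V(r)=-\int ds\,\big[\rho_S(s)\mp\rho_V(s)\big]\frac{e^{-\sqrt s\,r}}{4\pi r},
\label{V}
\ee
with $\rho_{S,V}\ge0$ the spectral densities of ${\cal O}$ and $J_\mu$. A mediator of mass $M$ and nucleon coupling $g_N$ contributes $g_N^2\delta(s-M^2)$. The upper sign applies to two nucleons and the lower sign to a nucleon and an antinucleon.

Ordinary matter thus sees only $\rho_S-\rho_V$. For light Dirac DM with both $\bar NN\bar\chi\chi/\Lambda_a^2$ and $\bar N\gamma^\mu N\bar\chi\gamma_\mu\chi/\Lambda_b^2$, the force vanishes when $\Lambda_a^4=\frac32\Lambda_b^4$. With an antinucleon, every dark state attracts.

Consider an observable that is linear in $V$ and is experimentally bounded by $\delta$. Let its response to the potential $-e^{-\mu r}/4\pi r$ be $w(\mu)>0$. Its Yukawa exclusion curve is $g^2(\mu)=\delta/w(\mu)$, and for an antinucleon probe linearity gives
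\be
\int ds\,\frac{\rho_S(s)+\rho_V(s)}{g^2(\sqrt s)}\le1 .
\label{exp}
\ee
For ordinary matter, Eq.~\eqref{exp} holds if one of the two channels is absent.

\section{From fifth forces to direct detection}

Let the DM have mass $m$, spin $j$ and $d$ states. Thus $d=2j+1$ if it is self-conjugate, and $d=2(2j+1)$ otherwise. Let $f$ and $h$ be the expectation values of ${\cal O}$ and $J^0$ in a relativistically normalized state at rest. The spin-independent cross section of the particle or antiparticle is
\be
\sigma^{\rm SI}=\frac{m_{\chi N}^2}{m^2}\,\frac{(f\pm h)^2}{4\pi},
\ee
where $m_{\chi N}\le m$ is the reduced mass. We write $\sigma_S=f^2/4\pi$ and $\sigma_V=h^2/4\pi$. Self-conjugate DM has $h=0$.

Our one dynamical assumption is that the DM form factors have \textit{normal thresholds}. They are analytic in the $t$ plane cut along $[4m^2,\infty)$, apart from finitely many simple poles at mediator masses $M_k<2m$. They are continuous up to each side of the cut except at finitely many points, and they grow at most like a power near those points and at infinity.

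This is the standard analytic structure when DM is the lightest dark particle. It does not hold for loosely bound composites, or for mediators lighter than $m$, whose pair cut starts below $4m^2$.

\medskip
\noindent\textbf{Theorem.} \textit{Assume Eq.~\eqref{exp} and normal thresholds. Then, for any spin,}
\be
\sigma_S+\frac{\sigma_V}{3}\le P\,\frac{\hat g^2}{d\,m^2},
\label{main}
\ee
\textit{where}
\be
\ln\hat g=\frac2\pi\int_0^{\pi/2}d\theta\,\ln g\!\left(\frac{2m}{\sin\theta}\right)
\label{ghat}
\ee
\textit{and}
\be
P=\prod_k\left(\frac{1+c_k}{1-c_k}\right)^2,\quad c_k=\sqrt{1-\frac{M_k^2}{4m^2}} .
\ee
\textit{If there is no mediator below $2m$, then $P=1$. In that case, for every spin and every smooth curve $g$ lying between two powers of $\mu$, some form factors and spectral densities obeying the hypotheses attain equality.}
\medskip

It follows that $\sigma^{\rm SI}\le C P\hat g^2/(d\,m^2)$. Here $C=1$ for self-conjugate DM or a scalar coupling, and $C=3$ for a vector coupling. For any mixture $C=4$, since $(f\pm h)^2\le4(f^2+h^2/3)$.

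The bound has a simple origin. Pair creation gives a lower bound on $\rho_{S,V}$ in terms of the form factors on the cut. An analytic function cannot be small all along the cut and large at $t=0$, and Eq.~\eqref{ghat} is the weight with which the cut controls that point. Neither the DM self-interaction nor the coupling of a mediator to DM appears.

Optimality here refers to the hypotheses, and we do not construct a Lagrangian for the extremal case. Actual models come close, however. For $g^2\propto\mu^4$, the operator $\bar NN|\phi|^2/\Lambda$ lies within a factor $16/3\pi\simeq1.7$ of the bound.

The extremal form factors also show why antinucleons are needed. If DM is not self-conjugate, they allow $\rho_S=\rho_V$ at all $s$ with an arbitrarily large cross section. No static force between nucleons can then replace Eq.~\eqref{exp}.

\section{Dark Matter bounds from antiprotonic spectroscopy}

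Hadronic atoms have long been used to limit power-law potentials \cite{FS,Pok}, and Liu \textit{et al.}\ recently derived Yukawa limits from antiprotonic lead \cite{Liu}. We take their input for the transition between the circular states $n=11$ and $n=10$, at $290$\,keV. The measured energy exceeds the calculated one by $114\pm72$\,ppm \cite{Liu,Hu}. The calculation omits nuclear polarization, which has the same sign as the DM force, so ignoring it is conservative. At two standard deviations the DM shift is therefore below $\delta=75$\,eV.

With hydrogenic wave functions and a point nucleus, as in Ref.~\cite{Liu}, the response is
\begin{align}
w(\mu)&=\frac{A}{4\pi}\big[Y_{10}(\mu)-Y_{11}(\mu)\big],\nonumber\\
Y_n(\mu)&=\frac{\mu_n}{2n}\left(1+\frac{\mu}{\mu_n}\right)^{-2n}.
\label{w}
\end{align}
Here $A=207$, $\mu_n=2Z\alpha m_r/n$ and $m_r$ is the reduced mass of the atom, so that $\mu_{10}=111.7$\,MeV and $\mu_{11}=101.6$\,MeV. The response is positive for all $\mu$.

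We use Eq.~\eqref{w} at all masses, although hadronic effects modify it at large $\mu$. That region has little weight. At $m=3$\,MeV, masses above $200$\,MeV make up $2\%$ of the average in Eq.~\eqref{ghat}, and raising $g^2$ there by $10^4$ would weaken the bound by $20\%$.

The results are in Table~\ref{tab1}. For $P=1$ and $m=1$--$5$\,MeV, any DM obeying the hypotheses has
\be
\sigma_S+\sigma_V/3\le 5.1\times10^{-27}\,{\rm cm}^2/d .
\ee
For Dirac DM with a scalar coupling and $m=2$--$10$\,MeV, the general bound is stronger than the one obtained in Ref.~\cite{Fichet} by assuming a contact operator.

\begin{table}[t]
\begin{tabular}{l|ccccc}
\hline
$m$ [MeV] & 1 & 2 & 3 & 5 & 10\\
\hline
$10^5\,\hat g^2$ & 1.3 & 2.9 & 5.8 & 22 & 390\\
$d\,(\sigma_S+\sigma_V/3)$ & 5.1 & 2.8 & 2.5 & 3.4 & 15.1\\
Dirac $\sigma_S$, any form factor & 1.3 & 0.69 & 0.63 & 0.84 & 3.8\\
Dirac $\sigma_S$, contact \cite{Fichet} & 0.26 & 1.0 & 2.3 & 6.4 & 26\\
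\hline
\end{tabular}
\caption{Upper limits from antiprotonic lead for $P=1$, at lowest order in the portal. Cross sections are in $10^{-27}\,{\rm cm}^2$. The last row is $m^2/\pi\Lambda^4$ at $\Lambda=26.4$\,MeV, the most favourable ($m=0$) value of the earlier limit.\label{tab1}}
\end{table}

Specifying the operator gives stronger limits. Table~\ref{tab2} treats a complex scalar and a Dirac fermion, with
\begin{align}
{\cal O}^0_a&=\frac{\bar NN|\phi|^2}{\Lambda},&
{\cal O}^0_b&=\frac{\bar N\gamma^\mu N\,\phi^*i\overleftrightarrow{\partial_\mu}\phi}{\Lambda^2},\nonumber\\
{\cal O}^{1/2}_a&=\frac{\bar NN\bar\chi\chi}{\Lambda^2},&
{\cal O}^{1/2}_b&=\frac{\bar N\gamma^\mu N\bar\chi\gamma_\mu\chi}{\Lambda^2}.
\end{align}
For the three operators with $1/r^5$ potentials, the reach in $\Lambda$ for light DM grows by a factor $4.5$, or about $400$ in cross section. For ${\cal O}^0_a$ the gain is at MeV masses, where the earlier reach falls to $20$\,MeV at $m\simeq3$\,MeV. The expectation values converge at small $r$, so these limits need no short-distance cutoff, unlike those from $dd\mu^+$ \cite{BM}.

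\begin{table}[t]
\begin{tabular}{l|cccc}
\hline
 & ${\cal O}^0_a$ & ${\cal O}^0_b$ & ${\cal O}^{1/2}_a$ & ${\cal O}^{1/2}_b$\\
\hline
$\bar p$Pb, $m=0$ & 500 & 75 & 118 & 107\\
$\bar p$Pb, $m=3$\,MeV & 340 & 63 & 98 & 89\\
$\bar p$Pb, $m=10$\,MeV & 140 & 41 & 65 & 58\\
\hline
$dd\mu^+$, $m=0$ \cite{Fichet} & 197 & 16.8 & 26.4 & 23.8\\
neutrons, $m=0.1$\,MeV \cite{Fichet} & 447 & 16 & 25 & 23\\
\hline
\end{tabular}
\caption{One-loop lower limits on $\Lambda$ in MeV. The last two rows are from the supplementary tables in the arXiv source of Ref.~\cite{Fichet}.\label{tab2}}
\end{table}

\section{Dark Matter bounds from neutron scattering}

Lighter DM is better probed by comparing optical and transmission measurements of neutron scattering lengths. Equation~(22) of Ref.~\cite{NPP} gives
\be
w(\mu)=\frac{m_n}{2\pi\mu^2}\left[1-\frac{\ln(1+4k^2/\mu^2)}{4k^2/\mu^2}\right],
\label{wn}
\ee
with $k=39.5$\,keV and $\delta=6\times10^{-4}$\,fm. If only one channel is present, the theorem yields
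\be
\sigma_S+\frac{\sigma_V}{3}\le\frac{P}{d}\left(x+\sqrt{1+x^2}\right)^2\,1.7\times10^{-28}\,{\rm cm}^2 ,
\label{neutron}
\ee
where $x=m/(32\,{\rm keV})$. For $P=1$ the limit stays finite as $m\to0$, whatever the spin and form factor.

\section{Rescattering in the nucleus}

Near these limits, $A$ times the DM-nucleon scattering length is comparable to the nuclear radius. Higher orders in the portal can then change the numbers by factors of order one. We have not controlled them for a general form factor or in the vector channel. We can control them for two contact operators.

Model the nucleus as a uniform sphere of radius $R$, and take the sign of the coupling that raises the DM mass in matter. Treat the antiproton to first order and the nucleus to all orders. Let $V_1<0$ be the one-loop potential of a point nucleus.

\medskip
\noindent\textbf{Proposition.} \textit{For $r>R$ the potential is $V=SV_1-W$, where $W$ is nonnegative and decreasing. For ${\cal O}^0_a$ at any $m$,}
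\be
S=\frac{3(v-\tanh v)}{v^3},\qquad v^2=\frac{3A}{4\pi R\Lambda}.
\label{S0}
\ee
\textit{For ${\cal O}^{1/2}_a$ at $m=0$,}
\be
S=0.99\,\frac{3(u\coth u-1)}{u^2},\qquad u=\frac{3A}{4\pi R^2\Lambda^2}.
\label{S12}
\ee

The radial density of the $n=11$ state divided by that of the $n=10$ state increases with $r$. A decreasing $W$ can therefore only increase the transition energy. We neglect the nuclear interior, where the $n=10$ antiproton has probability $2\times10^{-9}$. The shift is then at least $S$ times its one-loop value.

This lower bound is proportional to $v(v-\tanh v)$ for the scalar and to $u\coth u-1$ for the fermion. Both grow with the coupling, so screening in the nucleus opens no window at small $\Lambda$. With $R=7.1$\,fm, the light-DM limits become
\be
\Lambda\gtrsim300\,{\rm MeV}\ \ ({\cal O}^0_a),\qquad
\Lambda\gtrsim104\,{\rm MeV}\ \ ({\cal O}^{1/2}_a).
\ee
The second is still about $240$ times stronger in cross section than the earlier one-loop limit. For ${\cal O}^0_a$ at $m=3$\,MeV we find $\Lambda\gtrsim170$\,MeV.

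Treating the antiproton to first order is adequate at these values. For a single nucleon of radius $1.1$\,fm and $\Lambda=104$\,MeV, one has $u\simeq0.7$, which corresponds to about $3\%$ screening. At the earlier limit of $26$\,MeV one has $u\simeq11$, so even a single nucleon is outside the one-loop regime there.

\section{Complementarity with other experiments}

Much smaller cross sections are excluded under further assumptions. Meson decays, nucleosynthesis and freeze-in give $\sigma\lesssim10^{-36}\,{\rm cm}^2$ for scalar and fermionic DM when the mediators are heavier than $10$--$500$\,MeV, depending on the observable \cite{Cox}. Structure formation gives about $10^{-29}\,{\rm cm}^2$ if the particle is the DM of our Universe \cite{Cox}. Our limits do not compete with these where they apply. They use laboratory data alone and require no cosmological history, abundance or effective operator.

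The limits on pure power-law potentials in Refs.~\cite{FS,Pok} bear on the case $m=0$. We have not converted them, and the gains quoted above are relative to the published limits on DM forces. Any better Yukawa measurement with a response of one sign can be inserted in Eq.~\eqref{main}. The ppm-level antiprotonic spectroscopy discussed in Ref.~\cite{Liu} is well suited, since the bound is linear in $\delta$ and lighter nuclei rescatter less.

\section{Summary}

At lowest order in the portal, a fifth-force search limits the DM-nucleon cross section through one number, the geometric mean $\hat g$ of its exclusion curve. The bound holds for every spin and every form factor with normal thresholds, and its constant cannot be improved under these hypotheses. Antiprotonic lead makes it immune to cancellations between channels. The same data raise the reach of quantum forces for contact fermionic DM from about $25$\,MeV to above $100$\,MeV.

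\clearpage
\begin{center}{\Large Supplemental Material}\end{center}

\section{Proof of the theorem}

We write $\av{X}=\frac2\pi\int_0^{\pi/2}X\,d\theta$, with $\sqrt s=2m/\sin\theta$. The DM velocity in the pair frame is $\beta=\cos\theta$. We will use
\be
\av{\ln\sin\theta}=\av{\ln\cos\theta}=-\ln2 .
\ee
We may assume that $\hat g$ is finite.

\textit{Two-particle states.} In the frame $q=(\sqrt s,\mathbf 0)$,
\be
\rho_S=\sum_X(2\pi)^3\delta^4(q-p_X)\,|\langle X|{\cal O}(0)|0\rangle|^2 .
\ee
The density $\rho_V$ is the same sum with $\frac13\sum_i|\langle X|J^i(0)|0\rangle|^2$. The spin-0 part of $\langle JJ\rangle$ and the mixed correlator $\langle{\cal O}J\rangle$ are proportional to $q^\mu$, so they do not couple to static sources. Subtractions add only contact terms. This gives Eq.~\eqref{V}.

Keep only the states with two DM particles, with labels $a,b=1,\dots,d$. Their phase space is $\beta/16\pi^2$ times the angular average, and a factor $\frac12$ removes double counting. By rotation invariance the sum over $a,b$ does not depend on the direction of the pair, which we take along $z$. Dropping $J^x$ and $J^y$, the total density $\rho=\rho_S+\rho_V$ obeys
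\be
\rho\ge\frac{\beta}{32\pi^2}\sum_{a,b}\Big(|\langle ab|{\cal O}|0\rangle|^2+\tfrac13|\langle ab|J^z|0\rangle|^2\Big).
\label{unit}
\ee
This holds with either in or out states.

\textit{Crossing.} Let $|a,\eta\rangle$ be a state of definite $z$ component of spin, boosted from rest along $z$ with rapidity $\eta$. Define the Breit-frame amplitudes
\be
f_a=\langle a,\eta|{\cal O}|a,-\eta\rangle,\qquad h_a=\langle a,\eta|J^0|a,-\eta\rangle,
\ee
for which $t=-4m^2\sinh^2\eta$. For any spin, these are sums of invariant form factors multiplied by polynomials in $\cosh\eta$ and $\sinh\eta$. They are therefore analytic in the strip $|{\rm Im}\,\eta|<\pi/2$, apart from poles at $\eta=\pm i\arcsin(M_k/2m)$.

At $\eta=0$, rotation invariance and CPT give $f_a=f$ and $h_a=\pm h$ for all $a$. The $2d$-component vector $F=(f_a,h_a/\sqrt3)$ thus has
\be
|F(0)|^2=4\pi d\,(\sigma_S+\sigma_V/3).
\label{F0}
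\ee

On the edges $\eta=\xi\pm i\pi/2$, one has $t=s=4m^2\cosh^2\xi$. Apply a complex boost along $z$ with rapidity $\mp i\pi/2$. The outgoing rapidity becomes $\xi$. The incoming rapidity becomes $-\xi\mp i\pi$, which is that of an outgoing antiparticle of rapidity $-\xi$ with its four-momentum reversed. The boost leaves ${\cal O}$ invariant and turns $J^0$ into $J^z$, up to a phase.

By crossing \cite{Cross}, $f_a$ and $h_a$ on the edges equal $\langle a\bar a|{\cal O}|0\rangle$ and $\langle a\bar a|J^z|0\rangle$ up to phases. Here $\bar a$ is the antiparticle with opposite $z$ component of spin, and the state is in or out according to the side of the cut. These amplitudes are a subset of those in Eq.~\eqref{unit}. On each of the four half-edges, therefore,
\be
|F|^2\le32\pi^2\rho/\cos\theta .
\label{edge}
\ee

\textit{From the cut to $t=0$.} The map $z=\tanh(\eta/2)$ sends the strip to the unit disc and the poles to $\pm iz_k$, where $z_k^2=(1-c_k)/(1+c_k)$. The product
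\be
B(z)=\prod_k\frac{z^2+z_k^2}{1+z_k^2z^2}
\ee
has modulus one on the circle, and $B(0)^2=1/P$.

If $F(0)=0$ there is nothing to prove. Otherwise set $\Phi=B\,F(0)^\dagger F/|F(0)|$. This function is analytic in the disc and obeys $|\Phi|\le|F|$ on the circle. Multiplying it by high enough powers of $z-\zeta$, one for each exceptional boundary point $\zeta$, makes it continuous on the closed disc. These factors change neither $|\Phi(0)|$ nor the mean of $\ln|\Phi|$ on the circle. Jensen's formula then bounds $\ln|\Phi(0)|$ by that mean.

On the circle, $|dz|=|d\xi|/\cosh\xi=|d\theta|$. Using Eq.~\eqref{edge},
\be
\frac{|F(0)|^2}{P}\le64\pi^2\,e^{\av{\ln\rho}} .
\label{J1}
\ee

Next, $|ds/d\theta|=8m^2\cos\theta/\sin^3\theta$. Discard the nonnegative contributions to Eq.~\eqref{exp} from $s<4m^2$ and from any delta functions. The inequality between arithmetic and geometric means gives
\be
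1\ge\Big\langle\!\!\Big\langle\frac{4\pi m^2\cos\theta}{\sin^3\theta}\,\frac{\rho}{g^2}\Big\rangle\!\!\Big\rangle
\ge\frac{16\pi m^2}{\hat g^2}\,e^{\av{\ln\rho}} .
\label{J2}
\ee
Equations \eqref{J1} and \eqref{J2} give $|F(0)|^2\le4\pi P\hat g^2/m^2$. With Eq.~\eqref{F0}, this is Eq.~\eqref{main}.

\textit{Optimality.} Let $\Phi_*$ be the outer function, positive at $z=0$, whose logarithmic modulus is the Poisson integral of the boundary values defined by
\be
|\Phi_*|^2=\frac{8\pi g^2\sin^3\theta}{m^2\cos^2\theta} .
\ee
The boundary values are the same on the four half-edges, so $\Phi_*$ is a real-analytic function of $t$. Because $g$ is smooth and lies between two powers, $\Phi_*$ has the required continuity and growth. Its value at the origin is given by $\Phi_*(0)^2=4\pi\hat g^2/m^2$.

For any angle $\psi$, choose
\be
f_a=\frac{\Phi_*\cos\psi}{\sqrt d},\qquad h_a=\pm\frac{\sqrt3\,\Phi_*\sin\psi}{\sqrt d},
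\ee
with all other amplitudes zero, and with $\psi=0$ for self-conjugate DM. These amplitudes come from covariant vertices for every spin. Represent spin $j$ by symmetrized products of $2j$ Dirac spinors. The structure $[\bar u(p')u(p)]^{2j}$ then equals $(2m\cosh\eta)^{2j}$ times the identity in the Breit frame. For the vector operator, multiply it by $(p+p')^\mu$. The invariant form factors are $\Phi_*$ divided by powers of $\sqrt{1-t/4m^2}$, and so have normal thresholds.

Take $\rho_{S,V}$ equal to their two-particle contributions. The averaged quantity in Eq.~\eqref{J2} is then identically one, so Eqs.~\eqref{exp} and \eqref{main} are both equalities. This completes the proof.

For $\psi=\pi/4$ one has $\rho_S=\rho_V$ at any overall normalization, which is the cancellation quoted in the text.

\section{Evaluation of the bounds}

\textit{Antiprotonic lead.} The radial density of a circular state is proportional to $r^{2n}e^{-\mu_nr}$, so
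\be
\Big\langle\frac{e^{-\mu r}}{r^p}\Big\rangle_n=\mu_n^p\,\frac{(2n-p)!}{(2n)!}\Big(1+\frac\mu{\mu_n}\Big)^{-(2n-p+1)} .
\label{mom}
\ee
The case $p=1$ is $Y_n$. The exclusion curve is
\be
g^2(\mu)=g_0^2\,\frac{(1+\mu/\mu_{10})^{20}}{1-Q(\mu)},
\ee
where $g_0^2=80\pi\delta/(A\mu_{10})=8.15\times10^{-7}$ and
\be
Q(\mu)=\frac{Y_{11}}{Y_{10}}=\frac{100}{121}\,\frac{(1+\mu/\mu_{10})^{20}}{(1+1.1\,\mu/\mu_{10})^{22}} .
\ee
The function $Q$ decreases, so $Q(\mu)\le Q(2m)$ on the cut.

Let $y=2m/\mu_{10}<1$ and $I(y)=\av{\ln(1+y/\sin\theta)}$. Then $I(0)=0$ and
\be
I'(y)=\frac2\pi\,\frac{{\rm arccosh}(1/y)}{\sqrt{1-y^2}}\le\frac2\pi\,\frac{\ln(2/y)}{\sqrt{1-y^2}} .
\ee
Integrating gives
\be
\hat g^2\le\frac{g_0^2}{1-Q(2m)}\exp\left[\frac{40\,y\,\big(1+\ln(2/y)\big)}{\pi\sqrt{1-y^2}}\right].
\ee
At $m=3$\,MeV, for example, $y=0.0537$, $Q=0.666$ and the exponential is $23.6$. Table~\ref{tab1} follows with $1\,{\rm MeV}^{-2}=3.89\times10^{-22}\,{\rm cm}^2$.

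\textit{Contact operators.} In the order of Table~\ref{tab2}, the spectral densities are
\be
\frac{\beta}{16\pi^2\Lambda^2},\quad\frac{s\beta^3}{48\pi^2\Lambda^4},\quad\frac{s\beta^3}{8\pi^2\Lambda^4},\quad\frac{(s+2m^2)\beta}{12\pi^2\Lambda^4}.
\ee
Since $w>0$, we may bound them from below using $\mu\beta\ge\mu-2m$ and $s+2m^2\ge(\mu-2m)^2$, where $\mu=\sqrt s$. The transition energy then shifts by at least
\be
\frac{A\,c}{\pi^3\Lambda^{p-1}}\left[\Big\langle\frac{e^{-2mr}}{r^p}\Big\rangle_{10}-\Big\langle\frac{e^{-2mr}}{r^p}\Big\rangle_{11}\right],
\ee
with $(c,p)=(\frac1{32},3),(\frac1{16},5),(\frac38,5),(\frac14,5)$. This is exact at $m=0$, where the bracket is $90.5\,{\rm MeV}^3$ for $p=3$ and $5.94\times10^3\,{\rm MeV}^5$ for $p=5$. Requiring the shift to be below $75$\,eV gives Table~\ref{tab2}.

For the comparison with optimality, take $g^2=G\mu^4$, so that $\hat g^2=256\,Gm^4$. The operator ${\cal O}^0_a$ saturates Eq.~\eqref{exp} at $G=1/(96\pi^2m^2\Lambda^2)$. The theorem then gives $\sigma_S\le4/(3\pi^2\Lambda^2)$, while the actual value is $1/(4\pi\Lambda^2)$.

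\textit{Neutron scattering.} For $X\ge0$ one has $\ln(1+X)\le X(6+X)/(6+4X)$. Indeed, the difference vanishes at zero and has derivative $4X^3/[(1+X)(6+4X)^2]$. Equation~\eqref{wn} therefore gives
\be
g^2\le\frac{8\pi\delta}{3m_n}\,\frac{\mu^2(\mu^2+k_0^2)}{k_0^2},\qquad k_0^2=\frac83k^2 .
\ee
Using $\av{\ln(\mu^2+k_0^2)}=2\ln\big(2m+\sqrt{4m^2+k_0^2}\big)$, and the same identity at $k_0=0$, we obtain
\be
\frac{\hat g^2}{m^2}\le\frac{128\pi\delta}{3m_n}\big(x+\sqrt{1+x^2}\big)^2,\qquad x=\frac{2m}{k_0}.
\ee
This is Eq.~\eqref{neutron}.

\section{Proof of the proposition}

We use modified spherical Bessel functions with $i_0(x)=\sinh x/x$ and $k_0(x)=e^{-x}/x$. Each $k_l$ is positive and decreasing, and $i_lk_{l+1}+i_{l+1}k_l=1/x^2$. In this section $\xi$ is the imaginary frequency.

\textit{Scalar.} Inside the nucleus, $m^2$ increases by $U=v^2/R^2$. Let $\kappa^2=m^2+\xi^2$ and $G_\kappa=(-\nabla^2+\kappa^2)^{-1}$. The nucleus changes the propagator by $-G_\kappa T_\kappa G_\kappa$, where $T_\kappa=(U^{-1}+G_\kappa)^{-1}$ is a positive, rotation-invariant operator on the sphere. The antiproton energy is the induced $\langle|\phi|^2\rangle/\Lambda$. Expanding $G_\kappa$ in partial waves gives
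\be
V=-\frac1{4\pi^2\Lambda}\int_0^\infty d\xi\,\kappa^2\sum_l(2l+1)\,\tau_l\,k_l(\kappa r)^2 ,
\label{Vs}
\ee
where $\tau_l=\langle i_lY_{l0}|T_\kappa|i_lY_{l0}\rangle\ge0$.

For any real function $J$ on the sphere, completing the square gives
\be
4\pi\tau_0\ge2\langle J|i_0\rangle-\langle J|U^{-1}+G_\kappa|J\rangle .
\ee
Take $J=T_0 1=U\psi_0$, where $\psi_0\propto\sinh(\sqrt U r)/r$ is the positive zero-energy solution, normalized to one at infinity. Since $i_0\ge1$ and $G_\kappa\le G_0$, the right-hand side is at least $\langle J|1\rangle=4\pi a$. Here $a=R(1-\tanh v/v)$ is the scattering length of the nucleus.

The potential $V_1$ is Eq.~\eqref{Vs} with $\tau_0=A/4\pi\Lambda$ and no other partial wave. Since $a=SA/4\pi\Lambda$, the remainder $W$ is a sum of functions $k_l(\kappa r)^2$ with nonnegative coefficients. This proves Eq.~\eqref{S0}.

\textit{Fermion.} The mass is $U=u/R$ inside the nucleus and zero outside. The antiproton energy is the induced $\langle\bar\chi\chi\rangle/\Lambda^2$, where
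\be
\langle\bar\chi\chi\rangle=-\int_{-\infty}^{\infty}\frac{d\xi}{2\pi}\,{\rm tr}\big[\gamma^0(H-i\xi)^{-1}(\mathbf r,\mathbf r)\big].
\ee
Consider the channel with upper orbital momentum $l$ and total angular momentum $l+\frac12$, which has multiplicity $2(l+1)$. For $\xi>0$ its regular and decaying free radial solutions are
\begin{align}
\psi_{\rm reg}&=(e^{i\pi/4}i_l,\ e^{-i\pi/4}i_{l+1}),\nonumber\\
\psi_{\rm out}&=(e^{i\pi/4}k_l,\ -e^{-i\pi/4}k_{l+1}),
\end{align}
with argument $\xi r$. The free radial Green function is $\xi^2\psi_{\rm reg}(r_<)\psi_{\rm out}(r_>)^T$.

The nucleus replaces $\psi_{\rm reg}$ by $\psi_{\rm reg}-t_l\psi_{\rm out}$. Set $x=\xi R$ and $y=\sqrt{x^2+u^2}$. Matching at $r=R$ gives
\be
t_l=\frac{z_l\,i_l(x)-i_{l+1}(x)}{k_{l+1}(x)+z_l\,k_l(x)},\qquad
z_l=\frac{x+iu}{y}\,\frac{i_{l+1}(y)}{i_l(y)} .
\ee
The channel of opposite parity contributes the complex conjugate, as does $\xi<0$. Summing these terms,
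\be
V=-\frac1{\pi^2\Lambda^2}\int_0^\infty\! d\xi\,\xi^2\sum_l(l+1)\,{\rm Im}\,t_l\,\big(k_l^2+k_{l+1}^2\big),
\label{Vf}
\ee
where the Bessel functions have argument $\xi r$. The Wronskian gives
\be
{\rm Im}\,t_l=\frac{{\rm Im}\,z_l}{x^2\,|k_{l+1}(x)+z_lk_l(x)|^2}>0 .
\ee
Keeping only the point-source Born term ${\rm Im}\,t_0=x^2u/3$ reproduces $V_1=-3A/(8\pi^3\Lambda^4r^5)$.

It remains to bound ${\rm Im}\,t_0$ from below. Define
\be
\ell(y)=\frac{y\coth y-1}{y^2}=\sum_{n\ge1}\frac{2}{y^2+n^2\pi^2}\le\frac13 .
\ee
Then $z_0=(x+iu)\ell(y)$ and ${\rm Im}\,t_0=x^2u\,\ell(y)\,e^{2x}/D$, where
\be
D=(1+x)^2+2(1+x)x^2\ell(y)+x^2y^2\ell(y)^2 .
\ee
The function $\coth y-1/y$ is increasing, and its derivative is $1-2\ell-y^2\ell^2$. Hence $y^2\ell^2\le1-2\ell$, and $D\le1+2x+2x^2+\frac23x^3$. The series for $\ell$ gives $\ell(y)\ge\ell(u)/(1+x^2/9)$.

Finally, comparing Taylor coefficients,
\begin{align}
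e^{2x}&-0.99\,\big(1+2x+2x^2+\tfrac23x^3\big)\big(1+\tfrac19x^2\big)\nonumber\\
&\ge0.01+0.02x-0.09x^2+0.45x^3>0 .
\end{align}
The last step follows by treating $x\le0.2$ and $x\ge0.2$ separately. Thus ${\rm Im}\,t_0\ge0.99\,x^2u\,\ell(u)=S\,x^2u/3$. The remainder $W$ in Eq.~\eqref{Vf} is again a nonnegative combination of decreasing functions, which proves Eq.~\eqref{S12}.

For light DM, the one-loop limits of Table~\ref{tab2} now become $v(v-\tanh v)\le2.50$ and $u\coth u-1\le2.48$. These give $v\le2.14$ and $u\le3.48$, and hence the values of $\Lambda$ in the text.

\end{document}
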